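\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Atomicity does not ascend to monoid algebras]{A short proof that atomicity does not ascend to monoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	Let $M$ be the additive monoid generated by the numbers $2^{-n} \pm 3^{-n}$ with $n \ge 2$. We prove that $M$ is atomic and that, over every integral domain $R$, the element $1 - x^{1/2}$ is not a product of irreducibles in $R[x;M]$. The argument is short and elementary. It yields at once all the counterexamples of Coykendall and Gotti to the ascent of atomicity to monoid algebras, in every rank, together with the stronger rank-one theorem of Gotti and Rabinovitz.
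\end{abstract}

\maketitle

\section{Introduction}

In his 1984 book on semigroup rings, R.~Gilmer asked whether a monoid domain $R[x;M]$ inherits atomicity from $R$ and $M$ \cite[p.~189]{rG84}. M.~Roitman~\cite{mR93} showed that this can fail for polynomial rings, where the blame lies with the coefficients. His examples left the following case undecided.

\begin{question} \label{quest:main}
	Does atomicity pass from a torsion-free monoid $M$ to the algebra $F[x;M]$ when $F$ is a field?
\end{question}

J.~Coykendall and F.~Gotti~\cite{CG19} answered Question~\ref{quest:main} in the negative. They produced torsion-free atomic monoids with non-atomic monoid domains in three settings: in each infinite rank, over all integral domains; in each finite rank at least~$2$, over any prescribed field of positive characteristic; and in rank~$1$, over $\zz_2$. Each setting has its own construction, and the last two depend on irreducibility theorems for polynomials and on the Frobenius map. The rank-one method was extended to all finite prime fields in~\cite{GGP25} and~\cite{BGHL26}. Non-atomic rank-one algebras over certain specially chosen infinite fields appear in~\cite{GKP26}.

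The closest result to ours is due to F.~Gotti and H.~Rabinovitz~\cite{GR25}, who found a rank-one atomic monoid that works over all integral domains. They develop a theory of ``lifting'' monoids, with canonical sum decompositions, and use it to embed a monoid in an atomic one while keeping a pair of elements without a maximal common divisor.

Our aim is to give a short proof of the following theorem, which contains the three results of~\cite{CG19} and the main theorem of~\cite{GR25}.

\begin{maintheorem*}
	For every cardinal $\kappa \ge 1$, there is a reduced, torsion-free, totally ordered atomic monoid of rank $\kappa$ whose monoid domain over every integral domain is not atomic. For $\kappa = 1$, one can take
	\[
		M = \bigg\langle \frac{1}{2^n} \pm \frac{1}{3^n} \ \bigg| \ n \ge 2 \bigg\rangle.
	\]
\end{maintheorem*}

The existence statement follows readily from~\cite{GR25}; our contribution is the example and its proof. The proof rests on one observation: an element of $M$ that is at most $1/2$ determines the sum of the terms $\pm 3^{-n}$ used to build it. In Section~\ref{sec:monoid} we call this sum the weight of the element and use it to show that $M$ is atomic. In Section~\ref{sec:domains} we use it again to show that the divisors of $1 - x^{1/2}$ have dyadic exponents. One factor in any factorization of $1 - x^{1/2}$ vanishes at $x = 1$, and that factor then splits by the identity $1 - y^2 = (1-y)(1+y)$. We need no irreducibility criteria, canonical decompositions, or maximal common divisors, and no cases according to the characteristic.

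Some ingredients are borrowed. The idea of embedding the nonnegative dyadic rationals in an atomic monoid goes back to A.~Grams~\cite{aG74}. Doing so with pairs of generators placed symmetrically about $2^{-n}$, with powers of $3$ in their denominators, is the idea of \cite[Proposition~5.1]{CG19}. The plan of controlling all divisors of one element also comes from~\cite{CG19}. The splitting of $1 - y^2$ is a familiar source of infinite divisor chains (see, for instance, \cite[Proposition~3.1]{GKP26}). It does not suffice by itself, since Grams' monoid has atomic algebras over many fields \cite[Theorem~1.1]{GKP26}. Finally, the weight is a simple instance of rectification, in the sense of additive combinatorics~\cite{BLR98}, and we apply it through the classical argument that divisors of homogeneous elements are homogeneous. None of these results is assumed below.

\section{Background}

\subsection{General Notation}
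We write $\nn_0$ for the set of nonnegative integers and $\zz[1/p]$ for the ring of fractions whose denominators are powers of the prime $p$. Note that $\zz[1/2] \cap \zz[1/3] = \zz$. We let $D$ denote the additive monoid of nonnegative elements of $\zz[1/2]$.

\subsection{Atomic Monoids}
All monoids are commutative, cancellative, and written additively, and $\langle A \rangle$ is the monoid generated by $A$. A monoid is \emph{reduced} if $0$ is its only invertible element. In a reduced monoid, an \emph{atom} is a nonzero element that is not a sum of two nonzero elements, and the monoid is \emph{atomic} if its atoms generate it. A monoid is \emph{torsion-free} if its group of differences is, and its \emph{rank} is the rank of that group. A \emph{Puiseux monoid} is a submonoid of $(\qq_{\ge 0},+)$. Nonzero Puiseux monoids are reduced, torsion-free, and of rank~$1$.

\subsection{Monoid Algebras}
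For an integral domain $R$ and a monoid $N$, the ring $R[x;N]$ consists of the finite sums $f = \sum_{q \in N} c_q x^q$ with $c_q \in R$, multiplied by the rule $x^q x^r = x^{q+r}$. We set $\supp f := \{q \mid c_q \ne 0\}$ and $f(1) := \sum_q c_q$. The map $f \mapsto f(1)$ is a ring homomorphism onto~$R$.

If $N$ is a Puiseux monoid and $f \neq 0$, we set $\deg f := \max \supp f$. Leading terms multiply, so $R[x;N]$ is an integral domain in which $\deg(fg) = \deg f + \deg g$. In particular, elements of positive degree are not units. An integral domain is \emph{atomic} if each of its nonzero nonunits is a product of irreducibles.

\section{An Atomic Puiseux Monoid}
\label{sec:monoid}

From now on, $M$ is the monoid generated by the numbers $2^{-n} \pm 3^{-n}$ with $n \ge 2$, both signs being allowed. The two generators of index $n$ add up to $2^{1-n}$, and so $D \subseteq M$. Since $(3/2)^n > 2$ for $n \ge 2$, the generators satisfy
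\begin{equation} \label{eq:bounds}
	3^{-n} < 2^{-n} \pm 3^{-n} < \frac12.
\end{equation}

\begin{lemma} \label{lem:weight}
	Let $q \in M$ with $q \le 1/2$, and write
	\begin{equation} \label{eq:sum}
		q = \sum_{i=1}^k \big( 2^{-n_i} + \varepsilon_i 3^{-n_i} \big), \qquad k \ge 0, \quad n_i \ge 2, \quad \varepsilon_i = \pm 1.
	\end{equation}
	Then the number $w(q) := \sum_{i=1}^k \varepsilon_i 3^{-n_i}$ depends only on $q$.
\end{lemma}

\begin{proof}
	Let $u$ and $u'$ be the values obtained from two such expressions of $q$. Both lie in $\zz[1/3]$, while $q - u$ and $q - u'$ lie in $\zz[1/2]$. Hence $u - u' \in \zz[1/2] \cap \zz[1/3] = \zz$. The first inequality in~\eqref{eq:bounds}, together with $q \le 1/2$, gives $|u|, |u'| < 1/2$. Therefore $u = u'$.
\end{proof}

We call $w(q)$ the \emph{weight} of $q$. By definition, $q - w(q) \in D$. Also, $w(0) = 0$, and $w(1/2) = 0$ because $\frac12 = \big(\frac14 + \frac19\big) + \big(\frac14 - \frac19\big)$. Concatenating expressions of the form~\eqref{eq:sum} shows that
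\begin{equation} \label{eq:additive}
	w(q+r) = w(q) + w(r) \quad \text{for all } q,r \in M \text{ with } q + r \le 1/2.
\end{equation}

\begin{prop} \label{prop:atomic}
	The monoid $M$ is atomic.
\end{prop}

\begin{proof}
	We show that each generator $q = 2^{-n} + \varepsilon 3^{-n}$ is an atom. If it is not, then it has an expression~\eqref{eq:sum} with $k \ge 2$. As $q < 1/2$, Lemma~\ref{lem:weight} gives $\varepsilon 3^{-n} = \sum_i \varepsilon_i 3^{-n_i}$, and hence $2^{-n} = \sum_i 2^{-n_i}$. The last equality forces $n_i > n$ for every $i$. We arrive at the contradiction
	\[
		3^{-n} \le \sum_{i=1}^k 3^{-n_i} = \sum_{i=1}^k \Big(\frac23\Big)^{n_i} 2^{-n_i} < \Big(\frac23\Big)^{n} \sum_{i=1}^k 2^{-n_i} = 3^{-n}. \qedhere
	\]
\end{proof}

\section{Non-Atomic Monoid Domains of Every Rank}
\label{sec:domains}

We first locate the divisors of $1 - x^{1/2}$.

\begin{lemma} \label{lem:divisors}
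	Let $R$ be an integral domain. Every divisor of $1 - x^{1/2}$ in $R[x;M]$ belongs to $R[x;D]$.
\end{lemma}

\begin{proof}
	Suppose that $fg = 1 - x^{1/2}$. The constant terms of $f$ and $g$ have product $1$, so both supports contain $0$. Since $\deg f + \deg g = 1/2$, the identity~\eqref{eq:additive} applies to all $q \in \supp f$ and $r \in \supp g$.

	Among the elements of $\supp f$ of maximum weight, let $q$ be the largest, and choose $r \in \supp g$ in the same way. Suppose that $q' + r' = q + r$ with $q' \in \supp f$ and $r' \in \supp g$. By~\eqref{eq:additive}, both $q'$ and $r'$ have maximum weight in their supports. Then $q' \le q$ and $r' \le r$, which forces $q' = q$ and $r' = r$. So the coefficient of $x^{q+r}$ in $fg$ is a single product of two nonzero elements of $R$, and therefore $q + r \in \{0, 1/2\}$.

	It follows that $w(q) + w(r) = 0$. Both summands are at least $w(0) = 0$, so $w(q) = 0$. Thus $w \le 0$ on $\supp f$. The same argument with $-w$ in place of $w$ shows that $w \ge 0$ on $\supp f$. Hence each $s \in \supp f$ satisfies $s = s - w(s) \in D$.
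\end{proof}

\begin{theorem} \label{thm:rank one}
	For every integral domain $R$, the domain $R[x;M]$ is not atomic.
\end{theorem}

\begin{proof}
	Suppose that the nonzero nonunit $1 - x^{1/2}$ is a product of irreducibles. Evaluating at $x = 1$, we see that one of them, say $f$, satisfies $f(1) = 0$. By Lemma~\ref{lem:divisors}, the exponents of $f$ are dyadic. So $f = P(y^2)$ for some polynomial $P \in R[t]$, where $y = x^{1/2^m} \in R[x;M]$ and $m$ is large enough. Since $P(1) = 0$, we can write $P = (1-t)Q$ with $0 \neq Q \in R[t]$. Then
	\[
		f = (1 - y) \cdot (1 + y)\,Q(y^2).
	\]
	Both $1-y$ and $(1+y)Q(y^2)$ are elements of $R[x;M]$ of positive degree. This contradicts the irreducibility of $f$.
\end{proof}

Because the coefficient domain in Theorem~\ref{thm:rank one} is arbitrary, extra rank can be absorbed into the coefficients. This completes the proof of the Main Theorem.

\begin{cor}
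	Let $\kappa \ge 1$ be a cardinal, and let $N$ be the free commutative monoid on a set $I$ with $1 + |I| = \kappa$. Then $M \times N$ is a reduced, torsion-free, totally orderable atomic monoid of rank $\kappa$, and $R[x; M \times N]$ is not atomic for any integral domain $R$.
\end{cor}

\begin{proof}
	The monoid $M \times N$ is reduced and torsion-free of rank $1 + |I|$. Any total order on $I$ induces a lexicographic order on $M \times N$ that is compatible with addition. By Proposition~\ref{prop:atomic}, this monoid is generated by the atoms $(a,0)$ and $(0,e)$, where $a$ is an atom of $M$ and $e \in I$. Finally, $R[x; M \times N] \cong S[x;M]$, where $S$ is the polynomial ring over $R$ in variables indexed by $I$. Since $S$ is an integral domain, Theorem~\ref{thm:rank one} applies.
\end{proof}

\end{document}
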